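\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Counting positive Einstein metrics with $\Sph^{4m+3}$ as principal orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\HP^{m+1}\sharp\overline{\HP}^{m+1}$ carries at least two non-homothetic Einstein metrics for every $m\geq2$. For all sufficiently large $m$, it carries exactly two $Sp(m+1)$-invariant ones up to homothety. We also prove that for $m\geq 2$ every $Sp(m+1)$-invariant Einstein metric on $\Sph^{4m+4}$ is round.
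\end{abstract}

\section{Introduction}
An \emph{Einstein metric} is a Riemannian metric $g$ with $\mathrm{Ric}(g)=\Lambda g$ for a constant $\Lambda$. It has \emph{cohomogeneity one} if a group of isometries has a hypersurface among its orbits. On a closed manifold the Einstein equation then becomes a singular boundary value problem on an interval.

Page's metric on $\mathbb{CP}^2\sharp\overline{\mathbb{CP}}^2$ \cite{Pag} and B\"ohm's metrics on low-dimensional spheres and on $\HP^2\sharp\overline{\HP}^2$ \cite{Boh} arise in this way. So do recent examples on spheres \cite{NW,BH} and on complex projective spaces \cite{CR}. Much less is known about the exact number of solutions, although dimension four is classified in \cite{Bro}.

This article concerns the $\Sph^4$-bundle
$$M=\HP^{m+1}\sharp\overline{\HP}^{m+1}$$
over $\HP^m$. The groups $Sp(m+1)\subset\mathsf G=Sp(m+1)Sp(1)$ act on $M$ with principal orbit $\Sph^{4m+3}$ and two singular orbits $\HP^m$. A $\mathsf G$-invariant metric is described by two functions: $f_1$ scales the Hopf fibres of the principal orbit, and $f_2$ scales their orthogonal complement.

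Numerical work \cite{PP,Boh,DHW} pointed to Einstein metrics on $M$, and to two of them when $m\geq2$. Chi \cite{Chi} proved that one exists for each $m\geq2$, and later extended the method to other sphere bundles \cite{Chi2,Chi3}. He also reduced the existence of a second metric to an inequality for a limiting winding angle, which he tested numerically for $2\leq m\leq100$. We prove that inequality for all $m\geq2$.

\begin{theorem}\label{thm:two}
For every $m\geq2$, the manifold $M$ admits at least two non-homothetic $\mathsf G$-invariant positive Einstein metrics.
\end{theorem}

The winding argument of B\"ohm and Chi gives no upper bound for the number of solutions. It also says nothing about solutions whose two singular orbits have different sizes. Our main result settles both questions in high dimensions, and it needs only the smaller group.

\begin{theorem}\label{thm:exact}
There is an $m_0$ such that for every $m\geq m_0$ the manifold $M$ admits exactly two $Sp(m+1)$-invariant Einstein metrics up to homothety. Both are $\mathsf G$-invariant and have a totally geodesic principal orbit. As $m\to\infty$, the value of $(2m+3)f_1^2/f_2^2$ on that orbit is
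$$\frac32+o(1)\ \text{ for the first metric},\qquad 1+\frac1{4m}+o\Big(\frac1m\Big)\ \text{ for the second.}$$
\end{theorem}

We expect that $m_0=2$, but we do not prove this. Our $m_0$ comes from a compactness argument and is not explicit.

The proof lets the dimension of the base tend to infinity. The Einstein equation then turns into the shrinking Ricci soliton equation on the fibre, as is familiar for warped products \cite{CSW}. The fibres converge either to the round $\Sph^4$ or to the cylinder $\Sph^3\times\mathbb R$. Near the cylinder the problem is degenerate, because of the neutral Hermite mode that also governs ancient ovals of the Ricci flow \cite{ABDS}. The second metric is singled out by a balance between the quadratic self-interaction of this mode and a correction of order $1/m$.

If the principal orbit collapses to a point at both ends, the manifold is $\Sph^{4m+4}$. Chi found a non-round invariant Einstein metric for $m=1$ and none for larger $m$. We show that none exists.

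\begin{theorem}\label{thm:sphere}
For $m\geq2$, every $Sp(m+1)$-invariant Einstein metric on $\Sph^{4m+4}\subset\mathbb H^{m+1}\oplus\mathbb R$ is round.
\end{theorem}

The article is organized as follows. Section \ref{sec:system} reduces the problem to an ODE system. Section \ref{sec:second} computes the limiting winding angle and proves Theorem \ref{thm:two}. Section \ref{sec:sphere} proves Theorem \ref{thm:sphere}. Sections \ref{sec:round} and \ref{sec:cyl} study the round and the cylindrical limits, and Section \ref{sec:count} proves Theorem \ref{thm:exact}. Two computations are left to the Appendix.

\section{Cohomogeneity one system}\label{sec:system}
Throughout, $m\geq2$, $q=4m$ and $n=q+3$. The isotropy representation of $Sp(m+1)/Sp(m)$ is the sum of a trivial $3$-dimensional summand $\mathfrak p_1$ and of $\mathfrak p_2=\mathbb H^m$. Let $g_0$ be the round metric on $\Sph^n$.

\begin{proposition}\label{prop:form}
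Up to an equivariant diffeomorphism, every $Sp(m+1)$-invariant Einstein metric on $M$ or on $\Sph^{4m+4}$ has the $\mathsf G$-invariant form
\begin{equation}\label{eq:ansatz}
g=dt^2+f_1^2\,g_0|_{\mathfrak p_1}+f_2^2\,g_0|_{\mathfrak p_2},\qquad t\in[0,T].
\end{equation}
\end{proposition}
\begin{proof}
Along a normal geodesic, $g=dt^2+b_t+f_2^2g_0|_{\mathfrak p_2}$ for an inner product $b_t$ on $\mathfrak p_1$. Let $a_1^2\geq a_2^2\geq a_3^2$ be its eigenvalues relative to $g_0$. By \cite{Zil}, the Ricci endomorphism $r$ of the orbit is diagonal in an eigenbasis of $b_t$, with eigenvalues
$$\rho_i=2\,\frac{a_i^4-(a_j^2-a_l^2)^2}{(a_1a_2a_3)^2}+q\frac{a_i^2}{f_2^4},\qquad\{i,j,l\}=\{1,2,3\}.$$
Hence
$$\rho_1-\rho_3=(a_1^2-a_3^2)\Big(4\,\frac{a_1^2+a_3^2-a_2^2}{(a_1a_2a_3)^2}+\frac q{f_2^4}\Big),$$
which is positive when $a_1>a_3$.

By smoothness, $a_1/a_3\to1$ at both ends. Suppose that $a_1/a_3$ has a maximum larger than $1$ at $t_0$. Choose $g_0$-unit elements $X\in\mathfrak p_1$ and $\xi\in\mathfrak p_1^*$ with $b_{t_0}(X,X)=a_1^2$ and $b_{t_0}^{-1}(\xi,\xi)=a_3^{-2}$. Then $\varphi=\frac12\log\big(b_t(X,X)\,b_t^{-1}(\xi,\xi)\big)$ has a maximum at $t_0$.

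The shape operator $L$ satisfies $\dot b=2b(L\cdot,\cdot)$ and $\dot L+(\tr L)L=r-\Lambda$ \cite{EW}. Differentiate $\varphi$ twice. Apart from the terms containing $\dot L$, there are two terms of the form $2(|Le|^2-\langle Le,e\rangle^2)\geq0$ with $|e|=1$. Thus $\ddot\varphi+(\tr L)\dot\varphi\geq\rho_1-\rho_3>0$ at $t_0$, a contradiction.
\end{proof}

The Einstein constant is positive by Bochner's theorem, and we fix $\Lambda=1$. Put
$$x_i=\frac{\dot f_i}{f_i},\quad H=3x_1+qx_2,\quad \delta=x_1-x_2,\quad y=\frac{f_1^2}{f_2^2},\quad Z=\frac{f_1^2}{f_2^4}.$$
The Ricci curvatures of the principal orbit are
$$r_1=\frac2{f_1^2}+qZ,\qquad r_2=\frac{q+8}{f_2^2}-6Z.$$
The Einstein equations \cite{EW,Chi} are
\begin{equation}\label{eq:E}
\dot x_i+Hx_i=r_i-1,\qquad \dot H=-1-3x_1^2-qx_2^2,
\end{equation}
and they imply the conservation law
\begin{equation}\label{eq:cons}
S:=3r_1+qr_2=n-1+H^2-3x_1^2-qx_2^2.
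\end{equation}

For each $k<m+2$ there is a unique solution $\gamma_k$ that closes up smoothly on $\HP^m$ at $t=0$ with
\begin{equation}\label{eq:init}
(f_1,f_2,\dot f_1,\dot f_2)(0)=\big(0,\sqrt{q+8-4k},\,1,\,0\big),
\end{equation}
and it is analytic in $(t,k)$ \cite{Boh,EW}. From \eqref{eq:E} we get, at $t=0$,
\begin{equation}\label{eq:jet}
f_2\ddot f_2=k,\qquad -3\dddot f_1=1+qk/f_2^2.
\end{equation}
An Einstein metric on $M$ thus has two parameters $k_+$ and $k_-$, one for each singular orbit.

\begin{proposition}\label{prop:iso}
The unordered pair $\{k_+,k_-\}$ is an isometry invariant of an Einstein metric \eqref{eq:ansatz} on $M$.
\end{proposition}
\begin{proof}
Suppose that $g$ is homogeneous. Then so is the fixed point set of $Sp(m)$, which is a fibre $\Sph^4$ with the metric $dt^2+f_1^2g_{\Sph^3}$. This fibre therefore has constant curvature, and $\ddot f_1/f_1$ is constant. By \eqref{eq:E}, so is $\ddot f_2/f_2$. Since $f_2>0$ and $\dot f_2$ vanishes at both ends, $f_2$ is constant. Then $r_2=1$ makes $f_1$ constant, which is absurd.

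So the identity component of the isometry group has the same orbits as $\mathsf G$. The volumes of its two singular orbits determine $k_\pm$.
\end{proof}

We have $f_1^2(r_1-r_2)=(1-y)(2-(q+6)y)$. This vanishes at the round metric $y=1$ and at Jensen's metric $y=y_c:=1/(2m+3)$. Set $v=\frac12\log(y/y_c)$ and $\nu=3q/n$. Since $3x_1^2+qx_2^2=H^2/n+\nu\delta^2$, the equations become
\begin{equation}\label{eq:sys}
\dot v=\delta,\qquad\dot\delta=-H\delta+F(v)\Big(1+\frac{H^2}n-\frac{\nu\delta^2}{n-1}\Big),\qquad\dot H=-1-\frac{H^2}n-\nu\delta^2,
\end{equation}
where
$$F(v)=(n-1)\frac{r_1-r_2}S=\frac{(n-1)(1-y)(2-(q+6)y)}{6+q(q+8)y-3qy^2}.$$
The \emph{cone solution} $v=\delta=0$ is the sine cone over Jensen's sphere. As $q\to\infty$, we have $F(v)=e^{-2v}-1+O(1/q)$ on compact sets, together with all derivatives. Moreover $F'(0)=-\mu/n$, where
\begin{equation}\label{eq:mu}
\mu=\frac{2(q+2)(q+4)(q+6)}{q^2+14q+36}=2q-\frac{4(q^2-4q-24)}{q^2+14q+36}.
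\end{equation}
In particular $\mu<2q$ for $m\geq2$.

If $\gamma_k$ reaches $H=0$, let $A(k)$ and $B(k)$ be the values of $v$ and $\delta$ there. The parameters of an Einstein metric on $M$ satisfy
\begin{equation}\label{eq:match}
A(k_+)=A(k_-),\qquad B(k_+)=-B(k_-).
\end{equation}
If $k_+=k_-$, then $B(k_+)=0$ and the orbit $H=0$ is totally geodesic.

Finally, define
$$K_i=-\frac{\ddot f_i}{f_i},\qquad W=K_1+x_1x_2,\qquad V=K_2+x_1x_2,\qquad J=x_2W-x_1V.$$
Then $3K_1+qK_2=1$, and the following identities are verified in the Appendix:
\begin{align}
&\dot x_1=-W-x_1\delta,&&\dot x_2=-V+x_2\delta,\label{eq:x}\\
&r_1=2W+qV+2x_1\delta,&&r_2=3W+(q-1)(V-x_2\delta),\label{eq:r}\\
&\dot K_2=3(J+4\delta Z),&&\dot W-\dot V=-n(J+4\delta Z),\label{eq:K}\\
&\dot W=-(q-1)J-2x_2W-4q\delta Z,&&\dot J=-(H+2\delta)J+4\delta(x_2W-HZ).\label{eq:J}
\end{align}
The function $J$ is a variant of the barrier polynomial $P$ of \cite{Chi}.

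\section{Existence of the second Einstein metric}\label{sec:second}
We first state Chi's criterion in our notation. Put $s=\eta/n$ in \cite[Theorem 1.2]{Chi}.

\begin{theorem}[Chi]\label{thm:chi}
Let $\theta$ solve
$$\frac{d\theta}{ds}=\frac{n-1}2\tanh(s)\sin2\theta+\sqrt\mu,\qquad\theta(0)=0,$$
and let $\Omega=\lim_{s\to\infty}\theta$. If $m\geq2$ and $\Omega<3\pi/4$, then $M$ admits at least two Einstein metrics of the form \eqref{eq:ansatz}.
\end{theorem}

The two solutions constructed there have different initial parameters, and each has $k_+=k_-$. By Proposition \ref{prop:iso} they are not homothetic. Theorem \ref{thm:two} therefore follows from the next proposition.

\begin{proposition}
For every $m\geq2$,
$$\Omega=\pi-\arctan\frac{2m+1+\sqrt{(2m+1)^2-\mu}}{\sqrt\mu}<\frac{3\pi}4.$$
\end{proposition}
\begin{proof}
Define a continuous angle $\vartheta$ by $\tan\vartheta=\sqrt\mu\tan\theta$ and $\vartheta(0)=0$. Then
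$$\frac{d\vartheta}{ds}=\sin^2\vartheta+(n-1)\tanh(s)\sin\vartheta\cos\vartheta+\mu\cos^2\vartheta.$$
This is the equation satisfied by $\tan\vartheta=-z'/z$ when $z''-(n-1)\tanh(s)z'+\mu z=0$.

If $\mu$ is replaced by $2q$, the linear equation has the solution $z=1-q\sinh^2s$. Its angle $\vartheta_0$ starts at $0$ and tends to $\pi-\arctan2$. Since $\mu<2q$, comparison gives $0\leq\vartheta\leq\vartheta_0$.

The limit $\varrho$ of $\tan\vartheta$ solves $\varrho^2+(n-1)\varrho+\mu=0$. This polynomial equals $\mu-2q<0$ at $\varrho=-2$, so its roots satisfy $\varrho_-<-2<\varrho_+<0$. The bound on $\vartheta$ forces $\varrho=\varrho_-$ and $\Omega\in(\pi/2,\pi)$. Hence $\tan\Omega=\varrho_-/\sqrt\mu$. This is less than $-1$, because $\varrho_-^2>\varrho_-\varrho_+=\mu$.
\end{proof}

\section{Rigidity of the round metric}\label{sec:sphere}
The next inequality is proved in the Appendix. Like $\mu<2q$, it rests on $q^2-4q-24>0$.

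\begin{proposition}\label{prop:alg}
Suppose that at some point $r_1\leq(2+q\kappa)W$ and $r_2\geq(3+(q-1)\kappa)W$ for a number $\kappa\geq1$. Then $\kappa W<(3+q\kappa)Z$.
\end{proposition}

\begin{lemma}\label{lem:wind}
Let $\delta<0$ and $H>0$ on an interval $(t_a,t_b)$, where $t_b$ is a regular point of the solution. Suppose that either $\delta(t_a)=0$, or the orbit collapses smoothly to a point at $t_a$. Then $\delta(t_b)\neq0$.
\end{lemma}
\begin{proof}
On the interval we have $x_2>0$. By \eqref{eq:x},
$$\frac d{dt}\Big(\frac{f_1^2\delta}{x_2}\Big)=-\frac{f_1^2J}{x_2^2}.$$
The function $f_1^2\delta/x_2$ is negative and tends to $0$ at $t_a$. Hence there is a time $t_0$ close to $t_a$ at which $J>0$ and $x_1>0$.

\emph{Step 1: $J>0$ after $t_0$ as long as $x_1\geq0$.} Consider a first zero of $J$. If $x_1>0$ there, then $V=\kappa W$ with $\kappa=x_2/x_1>1$. By \eqref{eq:r}, Proposition \ref{prop:alg} applies and gives $x_2W<HZ$. If $x_1=0$, then $W=0$ and the same inequality holds. In both cases \eqref{eq:J} gives $\dot J>0$, which is impossible at a first zero.

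\emph{Step 2: once $x_1$ has vanished, $x_1<0$ and $\max\{J,W\}>0$ until $t_b$.} Where $x_1=0$ we have $J=x_2W$, so $\max\{J,W\}>0$ implies $\dot x_1=-W<0$. It remains to exclude a first zero of $\max\{J,W\}$. At such a time $J\leq0$ and $W\leq0$. By \eqref{eq:J}, $J=0$ implies $\dot J>0$, and $W=0$ implies $\dot W>0$. So both functions were negative just before, a contradiction.

\emph{Step 3.} Suppose that $\delta(t_b)=0$. Then $\dot\delta(t_b)\neq0$, since otherwise $y$ would be constant by \eqref{eq:sys}. Thus $V-W=\dot\delta>0$ at $t_b$. If $H(t_b)>0$, then $x_1=x_2>0$ and $J=x_2(W-V)<0$ at $t_b$. This contradicts Steps 1 and 2.

So $x_1=x_2=J=0$ and $3W+qV=1$ at $t_b$. In particular $V>0$. We claim that $VW<Z$ there. This is clear if $W\leq0$, and otherwise it is Proposition \ref{prop:alg} with $\kappa=V/W$. With $\tau=t_b-t$, equation \eqref{eq:J} reads
$$\dot J+(H+2\delta)J=4(V-W)(Z-VW)|_{t_b}\,\tau^2+o(\tau^2).$$
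Hence $J<0$ just before $t_b$. By Steps 1 and 2, we have $x_1<0$ and $W>0$ there. Then $\dot x_1=-W-x_1\delta<0$, which is incompatible with $x_1(t_b)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
The metric has the form \eqref{eq:ansatz}, with $y=1$ at both ends. At a maximum with $y>1$ we would have $\dot\delta=r_1-r_2>0$. So $y\leq1$.

Suppose that $y$ has a minimum smaller than $1$ at $t_*$. After reversing $t$ if necessary, $H(t_*)\geq0$. Then $H>0$ on $(0,t_*)$, and any component of $\{\delta<0\}\cap(0,t_*)$ contradicts Lemma \ref{lem:wind}. Hence $f_1=f_2$, and the metric is round.
\end{proof}

\begin{remark}
Lemma \ref{lem:wind} also applies to $M$. It allows at most one zero of $\delta$ in each of $\{H\geq0\}$ and $\{H\leq0\}$. The zeros are simple and their number is odd. So for every $m\geq2$, the ratio $f_1/f_2$ of an invariant Einstein metric on $M$ has exactly one critical point.
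\end{remark}

\section{The round limit}\label{sec:round}
We first bound the parameters from below.

\begin{lemma}\label{lem:lower}
Every Einstein metric \eqref{eq:ansatz} on $M$ has $k_\pm\geq-\frac{q+8}{q-5}>-6$.
\end{lemma}
\begin{proof}
Let $\mathcal P=f_2^2+(q-1)\dot f_2^2$. By \eqref{eq:E},
$$\dot{\mathcal P}=2f_2^2x_2\big(1-(q-1)K_2\big),\qquad\mathcal P=q+8-6y+f_2^2(K_2-3x_1x_2).$$
We claim that $K_2-3x_1x_2\leq4/(q-1)$ at a maximum of $\mathcal P$ on $M$.

If $x_2=0$ there, then $\ddot{\mathcal P}\leq0$ gives $0\leq K_2\leq1/(q-1)$. The product $x_1x_2$ equals $0$ on a principal orbit and $-K_2$ on a singular orbit, so the claim holds.

If $x_2\neq0$, then $K_2=1/(q-1)$ and $K_1<0$. By \eqref{eq:K}, the condition $\ddot{\mathcal P}\leq0$ says that
$$x_2^2W-x_1x_2V+4(x_1x_2-x_2^2)Z\geq0.$$
If $x_1x_2<-1/(q-1)$, then $V,W<0$ and all three terms are negative. Hence $x_1x_2\geq-1/(q-1)$, and the claim holds again.

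It follows that $\max\mathcal P\leq q+8+\frac4{q-1}\max\mathcal P$. On the singular orbits this gives $q+8-4k_\pm\leq(q+8)\frac{q-1}{q-5}$.
\end{proof}

Put $\sigma=q\log(f_2/\sqrt{q+8})$, so that $H=3x_1+\dot\sigma$. Equations \eqref{eq:E} become
\begin{gather*}
\frac{\ddot f_1}{f_1}+2\frac{\dot f_1^2-1}{f_1^2}+x_1\dot\sigma=qZ-1,\qquad\ddot\sigma+H\dot\sigma=q(e^{-2\sigma/q}-1)-6qZ,\\
3\frac{\ddot f_1}{f_1}+\ddot\sigma+\frac{\dot\sigma^2}q=-1,
\end{gather*}
with $Z=f_1^2e^{-4\sigma/q}/(q+8)^2$. The coefficients and the initial value $\sigma(0)$ are analytic in $1/q$ at $0$, and $\sigma(0)\to-2k$ as $q\to\infty$. At $t=0$, the first two equations are regular singular for $(\dot f_1-1,\dot\sigma)$, with negative exponents $-4$ and $-3$. By the usual contraction argument, $\gamma_k$ depends smoothly on $(k,1/q)$ up to $1/q=0$.

At $1/q=0$ the equations say that $\bar g=dt^2+f_1^2g_{\Sph^3}$ is a shrinking soliton, $\mathrm{Ric}(\bar g)-\nabla^2\sigma=\bar g$. In addition,
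\begin{equation}\label{eq:lim}
\ddot\sigma+H\dot\sigma=-2\sigma,\qquad\frac6{f_1^2}-2\sigma-2=H^2-3x_1^2,\qquad e^{2v}=\frac{f_1^2}2,\qquad\delta=x_1.
\end{equation}
For $k=0$ the solution is the round sphere $f_1=\sqrt3\sin(t/\sqrt3)$, $\sigma=0$.

\begin{lemma}\label{lem:round}
Consider a sequence of Einstein metrics \eqref{eq:ansatz} on $M$ with $q\to\infty$. If $k_+$ and $k_-$ are bounded, then both tend to $0$.
\end{lemma}
\begin{proof}
Pass to a subsequence along which $k_\pm$ converge. The solutions then converge near both ends, on intervals that contain $\{|H|\geq H_1\}$ for some fixed $H_1$.

By the last equation of \eqref{eq:sys}, the interval $\{|H|\leq H_1\}$ has length at most $2H_1$, and $\int\nu\delta^2dt\leq2H_1$ on it. So $v$ is uniformly bounded there. The second equation of \eqref{eq:sys} then bounds $\delta$. Hence $x_1$ and $\dot\sigma$ are bounded, and the solutions converge on this interval too.

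The limit is a smooth rotationally symmetric gradient shrinking soliton on $\Sph^4$. By Kotschwar's theorem \cite{Kot}, every such soliton is round. Thus $\sigma$ is constant, and $\sigma=0$ by \eqref{eq:lim}. So both limiting parameters vanish.
\end{proof}

\begin{lemma}\label{lem:small}
There is a $k_0>0$ such that, for all large $q$, the functions $A$ and $B$ are defined and strictly monotone on $(-k_0,k_0)$.
\end{lemma}
\begin{proof}
By smooth dependence, it suffices to show that $A'(0)$ and $B'(0)$ are nonzero when $1/q=0$.

The variation $\psi=\partial_k\sigma$ at $k=0$ satisfies $\psi(0)=-2$ and $\Delta\psi+2\psi=0$ on a hemisphere of the round $\Sph^4$ of radius $\sqrt3$. The eigenvalues of this sphere are $j(j+3)/3$, and $2$ is not among them. So neither $\psi$ nor $\dot\psi$ vanishes at the equator, for otherwise reflection would produce an eigenfunction.

At $H=0$ we have $\delta=-\dot\sigma/3$. Together with the second equation of \eqref{eq:lim}, this gives $B'(0)=-\dot\psi/3$ and $A'(0)=-\psi/2$, evaluated at the equator.
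\end{proof}

\section{The cylindrical limit}\label{sec:cyl}
We now study $\gamma_k$ as $k\to\infty$. Since $k<m+2$, this forces $q\to\infty$. In this section $q>200$, and constants $C$ do not depend on $k$ or $q$. Define
$$\Gamma=\frac{r_1-r_2}\delta=H+\frac{\dot\delta}\delta.$$

\begin{lemma}\label{lem:outer}
Each $\gamma_k$ reaches $H=10$. While $H\geq10$, it satisfies $\delta>0$, $\Gamma>\frac35H$ and $y<y_c$.
\end{lemma}
\begin{proof}
As $t\to0$ we have $\Gamma/H\to2/3$. From
\begin{equation}\label{eq:rdot}
\dot r_1=-2x_1r_1+4q\delta Z,\qquad\dot r_2=-2x_2r_2-12\delta Z
\end{equation}
we obtain $\dot\Gamma=\Gamma(H-\Gamma-2x_2)-2r_1+4nZ$. Substitute $x_2=(H-3\delta)/n$ and $r_1=(S+q\Gamma\delta)/n$, and use $S/n\leq1+H^2/n$. At a point with $\Gamma=\frac35H$, $\delta>0$ and $H\geq10$, this gives
$$\dot\Gamma-\frac35\dot H\geq\frac35\Big(\frac25H^2-2H\delta+\nu\delta^2\Big)-\frac{3H^2}n-2\geq\Big(\frac1{25}-\frac4q\Big)H^2-2>0.$$
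So $\Gamma>\frac35H$ is preserved. It implies $\dot\delta>-\frac25H\delta$, so $\delta$ stays positive. Then $r_1>r_2$, which keeps $y<y_c$. Since $F$ is bounded for $y\leq y_c$ and $\dot H\leq-1$, the solution of \eqref{eq:sys} continues until $H=10$.
\end{proof}

In this region $v$ can serve as the independent variable. Let $R=(f_1^3f_2^q)^{1/n}$, $u=R\delta$ and $h=RH$. The functions $D_0=R^2(r_1-r_2)$ and $S_0=R^2S$ depend only on $v$. Equations \eqref{eq:cons} and \eqref{eq:sys} become
\begin{equation}\label{eq:uh}
\frac{du}{dv}=-\frac{n-1}nh+\frac{D_0}u,\qquad u\frac{dh}{dv}=-R^2-\nu u^2,\qquad R^2=\frac{S_0+\nu u^2}{n-1}-\frac{h^2}n.
\end{equation}
Let $\partial$ denote differentiation in $k$ at fixed $v$, and put
$$\ell=\frac{\partial u}u,\qquad d=\frac{n-1}n\,\frac{\partial h}R.$$
Linearizing \eqref{eq:uh} and returning to the variable $t$, we find
\begin{equation}\label{eq:lin}
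\dot\ell=-d-\Big(2\Gamma-H+\frac Hn\Big)\ell,\qquad\dot d=\frac Hnd+p\,\ell,\qquad p=\frac{n-1-(n+1)\nu\delta^2}n<1,
\end{equation}
and
\begin{equation}\label{eq:var}
\frac{\partial R}R=\frac{\nu\delta^2\ell-Hd}{n-1},\qquad\partial H=\frac{(n+H^2)d-\nu\delta^2H\ell}{n-1},\qquad\partial\delta=\delta\Big(\ell-\frac{\partial R}R\Big).
\end{equation}

\begin{lemma}\label{lem:jac}
While $H\geq10$, we have $\ell d<0$, $|\ell|\leq10|d|/H$ and $|d|\leq(H/10)^{10}\,|d|_{H=10}$.
\end{lemma}
\begin{proof}
By \eqref{eq:jet},
$$f_1\delta=1-\frac{q+8+(q+2)k}6\,y+O(y^2),$$
and this function is analytic in $(y,k)$. Since $R/f_1$ depends only on $v$, we get $\ell=-\frac{q+2}6y+O(y^2)$. By \eqref{eq:lin}, the quotient $\varpi=-d/\ell$ satisfies $\varpi/H\to1+1/n$ as $t\to0$, and
$$\dot\varpi=\varpi\Big(2\Gamma-H+\frac{2H}n-\varpi\Big)-p.$$
At $\varpi=H/10$, Lemma \ref{lem:outer} gives $\dot\varpi>H^2/100-1\geq0>\dot H/10$. So $\varpi>H/10$ throughout, and $\ell$ does not vanish. Finally $\dot d/d=H/n-p/\varpi\geq-10/H$. Integrating with $\dot H\leq-1$ gives the last bound.
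\end{proof}

\begin{lemma}\label{lem:cyl}
For large $k$ we have $\Gamma<H$ while $H\geq10$. Moreover $\varepsilon:=\delta|_{H=10}$ tends to $0$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Let $k>0$, and let $t_1$ be the first positive time at which $H=10$ or $x_2=0$. We work on $(0,t_1]$.

At $t=0$ we have $W>0=V$ by \eqref{eq:jet}. Where $W=V$, equation \eqref{eq:K} gives $\dot W-\dot V=n\delta(V-4Z)$. This is positive, because \eqref{eq:r} and $y<y_c$ give
$$(q+2)V\geq r_2=Z\Big(\frac{q+8}y-6\Big)>4(q+2)Z.$$
So $W>V$. By \eqref{eq:x}, this means that $f_1f_2\delta$ decreases, or equivalently $\Gamma<H-x_1-x_2$.

Now \eqref{eq:cons} can be written as
$$n(r_2-1)=H^2-3x_1^2-qx_2^2-1-3\Gamma\delta,$$
and $3\Gamma\delta<3(H-x_1)x_1\leq H^2-3x_1^2-qx_2^2$. Hence $1-1/n<r_2<1+H^2/n$. The lower bound and $y<y_c$ give $f_1<2$. If $x_2(t_1)=0$, then $r_2-1=\dot x_2\leq0$ at $t_1$. So in either case $r_2(t_1)\leq1+100/n$, and therefore
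\begin{equation}\label{eq:f2}
f_2(t_1)^2\geq q-C.
\end{equation}

Suppose that the lemma fails. Then there is a sequence with $k\to\infty$ along which either $x_2(t_1)=0$ or $\delta(t_1)\geq\varepsilon_0>0$. Let the constants now depend on $\varepsilon_0$. In the first case $3\delta=H\geq10$ at $t_1$. So in both cases $1+H\leq C\delta$ at $t_1$, and there
$$2/f_1^2<r_2+\Gamma\delta\leq C\delta^2.$$
Since $f_2$ increases and $f_1f_2\delta$ decreases, we obtain $\dot f_1\geq f_1\delta\geq1/C$ on all of $(0,t_1]$. In particular $t_1\leq C$.

By Lemma \ref{lem:outer}, $\frac35H\delta<r_1-r_2<2/f_1^2$. Thus $qx_2\leq H\leq C/f_1\leq Cx_1$. Integrating, we get $(f_2(t_1)/f_2)^q\leq(2/f_1)^C$. With \eqref{eq:f2} this yields, for large $q$,
$$q\dot x_2\leq q(r_2-1)\leq q\Big(\Big(1+\frac Cq\Big)\Big(\frac2{f_1}\Big)^{C/q}-1\Big)\leq Cf_1^{-1/2}.$$
The right-hand side has bounded integral, since $\dot f_1\geq1/C$. So $qx_2\leq C$, and $q\log(f_2(t_1)/f_2(0))\leq C$. By \eqref{eq:f2}, $q+8-4k=f_2(0)^2\geq q-C$. This contradicts $k\to\infty$.
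\end{proof}

We can now compute the matching data and their derivatives.

\begin{proposition}\label{prop:large}
For large $k$, the solution $\gamma_k$ reaches $H=0$, with $A>0$ and $A'=dA/dk\neq0$. As $k\to\infty$ we have $A\to0$ and, with $\lambda=A+1/q$,
\begin{equation}\label{eq:B}
B=4\sqrt{2\pi}\,A\Big(\frac1q-2A+o(\lambda)\Big),\qquad B'=4\sqrt{2\pi}\,A'\Big(\frac1q-4A+o(\lambda)\Big).
\end{equation}
\end{proposition}
\begin{proof}
We use $H$ as the independent variable, and write $v_k,\delta_k$ for the derivatives in $k$ at fixed $H$. It suffices to argue along an arbitrary sequence with $k\to\infty$.

\emph{Step 1: growth bounds.} For $H\geq10$, Lemma \ref{lem:outer} gives $\delta\leq\varepsilon e^{H^2/5}$. At $H=10$ we have $F(v)\leq C\Gamma\delta\leq C\varepsilon$. Since $F(v)\geq\frac12(1-e^{2v})$ for $v\leq0$, it follows that $|v|\leq C\varepsilon$ there. Integrating $\dot v=\delta$, we get
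\begin{equation}\label{eq:g1}
|v|+|\delta|\leq C\varepsilon e^{H^2/5}.
\end{equation}

For the variation we have $v_k=-\delta\,\partial H/\dot H$ and $\delta_k=\partial\delta-\dot\delta\,\partial H/\dot H$. Assume $H\geq10$ and $\delta\leq1$. Then $|\dot\delta|\leq H\delta$ by Lemmas \ref{lem:outer} and \ref{lem:cyl}. By \eqref{eq:var} and Lemma \ref{lem:jac}, $|d|\leq|\partial H|\leq C|\dot H||d|$. Thus $|v_k|+|\delta_k|\leq CH\delta|d|$, while $|v_k|\geq\varepsilon|d|/C>0$ at $H=10$. So wherever $\delta\leq1$,
\begin{equation}\label{eq:g2}
|v_k|+|\delta_k|\leq C(1+H)^{11}e^{H^2/5}\,|v_k|_{H=10}.
\end{equation}
As $\varepsilon\to0$, Gronwall's inequality extends the solution and both bounds to $0\leq H\leq10$.

\emph{Step 2: the limiting profile.} After passing to a subsequence, $(v,\delta)/\varepsilon$ and $(v_k,\delta_k)/v_k|_{H=10}$ converge locally uniformly on $[0,\infty)$. By \eqref{eq:sys}, the limits are nonzero solutions of the Hermite system
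$$\frac{dv}{dH}=-\delta,\qquad\frac{d\delta}{dH}=H\delta+2v.$$
One solution is $(1-H^2,2H)$. For every independent solution, $v$ grows like $H^{-3}e^{H^2/2}$, which \eqref{eq:g1} and \eqref{eq:g2} exclude. Hence $A/\varepsilon\to1/20$, $A'\neq0$, and
\begin{equation}\label{eq:prof}
(v,\delta)/A\to(1-H^2,2H),\qquad(v_k,\delta_k)/A'\to(1-H^2,2H).
\end{equation}
In \eqref{eq:g1} and \eqref{eq:g2} we may now replace $\varepsilon$ by $A$, and $|v_k|_{H=10}$ by $|A'|$.

\emph{Step 3: a Wronskian.} Let $N=1+H^2/n$. Write \eqref{eq:sys} as
$$\frac{dv}{dH}=-\frac\delta N+e_1,\qquad\frac{d\delta}{dH}=\frac{H\delta}N+\frac{2q}nv+e_2.$$
By \eqref{eq:mu} and the expansion of $F$, for $z:=|v|+|\delta|\leq1$ we have
\begin{equation}\label{eq:err}
e_1=O(z^3),\qquad e_2=-\frac4qv-2v^2+O\Big(\frac z{q^2}+\frac{z^2}q+(1+H)z^3\Big).
\end{equation}
These expansions may be differentiated once in $(v,\delta)$, with the loss of one power of $z$ in the errors.

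The system with $e_1=e_2=0$ has the exact solution $\phi=1-\frac qnH^2$, $\chi=\frac{2q}nHN$. Therefore the function $I=N^{-n/2}(\phi\delta-\chi v)$ satisfies
\begin{equation}\label{eq:I}
I(0)=B,\qquad\frac{dI}{dH}=N^{-n/2}(\phi e_2-\chi e_1).
\end{equation}

Define $H_*$ by $e^{H_*^2/5}=\lambda^{-9/10}$. Then $H_*\to\infty$ and $H_*^2\leq5\log q$. On $[0,H_*]$ we thus have $N^{-n/2}\leq Ce^{-H^2/2}$, and $z\leq C\lambda^{1/10}$ by \eqref{eq:g1}. The boundary term is negligible:
$$|I(H_*)|\leq CAH_*^3e^{-3H_*^2/10}=CAH_*^3\lambda^{27/20}=o(A\lambda).$$
By \eqref{eq:g1} and \eqref{eq:err}, on $[0,H_*]$ we have
$$|dI/dH|\leq CA\lambda(1+H)^4e^{-H^2/10}.$$
Dominated convergence and \eqref{eq:prof} give
$$B=\int_0^\infty\Big(\frac{4A}q(1-H^2)^2+2A^2(1-H^2)^3\Big)e^{-H^2/2}\,dH+o(A\lambda).$$
The integrals of $(1-H^2)^2$ and $(1-H^2)^3$ against $e^{-H^2/2}$ are $\sqrt{2\pi}$ and $-4\sqrt{2\pi}$. This proves the first formula in \eqref{eq:B}.

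For the second, differentiate \eqref{eq:I} in $k$ and then integrate over $[0,H_*]$. The leading part of $\partial_ke_2$ is $-4v_k/q-4vv_k$. By \eqref{eq:g2}, the two estimates above remain valid with $A$ replaced by $|A'|(1+H)^{11}$. Hence
$$B'=A'\int_0^\infty\Big(\frac4q(1-H^2)^2+4A(1-H^2)^3\Big)e^{-H^2/2}\,dH+o(|A'|\lambda),$$
which is the second formula.
\end{proof}

\section{The number of Einstein metrics}\label{sec:count}
\begin{proof}[Proof of Theorem \ref{thm:exact}]
By Proposition \ref{prop:form}, we only need to count solutions of the form \eqref{eq:ansatz}.

Consider a zero of $B$ with $k$ large. By \eqref{eq:B},
\begin{equation}\label{eq:root}
A=\frac{1+o(1)}{2q},\qquad\frac{B'}{A'}=-\frac{4\sqrt{2\pi}+o(1)}q<0.
\end{equation}
So there is a $k_1$, independent of $q$, such that $A'\neq0$ on $[k_1,m+2)$ and $B'/A'<0$ at every zero of $B$ in this interval. All these zeros are simple and have the same sign of derivative, so there is at most one. Together with Lemma \ref{lem:small}, we conclude that for large $q$ the function $A$ is injective, and $B$ has at most one zero, on each of the intervals
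$$I_1=(-k_0,k_0),\qquad I_2=[k_1,m+2).$$

We claim that for large $q$ the parameters $k_\pm$ of any Einstein metric lie both in $I_1$ or both in $I_2$. Otherwise there is a sequence of counterexamples with $q\to\infty$. By Lemma \ref{lem:lower}, we may assume that $k_+$ and $k_-$ converge in $[-6,\infty]$. If both limits are infinite, both parameters eventually lie in $I_2$. If both are finite, they eventually lie in $I_1$ by Lemma \ref{lem:round}.

So we may assume that $k_+\to\infty$ while $k_-$ stays bounded. By Proposition \ref{prop:large} and \eqref{eq:match}, both $A(k_-)$ and $B(k_-)$ tend to $0$. Continuous dependence in \eqref{eq:sys} then shows that $\delta\to0$ along $\gamma_{k_-}$ at every fixed value of $H$. But near $t=0$, the solutions $\gamma_{k_-}$ converge to a soliton on which $\delta/H\to1/3$ as $t\to0$. This contradiction proves the claim.

The injectivity of $A$ and \eqref{eq:match} now give $k_+=k_-$ and $B(k_+)=0$. So every solution has a totally geodesic principal orbit, and each interval contributes at most one solution. By Theorem \ref{thm:two}, each contributes exactly one.

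On the totally geodesic orbit, $(2m+3)f_1^2/f_2^2=e^{2A}$. For the solution in $I_1$, Lemma \ref{lem:round} gives $k\to0$, so $e^{2A}\to3/2$ by \eqref{eq:lim}. For the solution in $I_2$, the same lemma gives $k\to\infty$, so $e^{2A}=1+1/q+o(1/q)$ by \eqref{eq:root}.
\end{proof}

\section{Appendix}
\subsection{Computation of \eqref{eq:x}--\eqref{eq:J}}
Equations \eqref{eq:x} restate $\dot x_i=-K_i-x_i^2$. Inserting this and $1=3K_1+qK_2$ into $r_i=1+\dot x_i+Hx_i$ gives \eqref{eq:r}. From \eqref{eq:x} we also have
$$\frac d{dt}(x_1x_2)=-x_2W-x_1V=J-2x_2W.$$
Differentiate $K_2=1-r_2+3x_1x_2+(q-1)x_2^2$, using \eqref{eq:rdot} and \eqref{eq:r}:
$$\dot K_2=2x_2r_2+12\delta Z-3(x_2W+x_1V)-2(q-1)x_2(V-x_2\delta)=3(J+4\delta Z).$$
Hence $\dot K_1=-q(J+4\delta Z)$. This gives \eqref{eq:K} and the formula for $\dot W$. Finally,
$$\dot J=\dot x_2W-\dot x_1V+x_2\dot W-x_1\dot V=-H(J+4\delta Z)+2\delta(x_2W+x_1V),$$
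which is the formula for $\dot J$.

\subsection{Proof of Proposition \ref{prop:alg}}
Suppose instead that $\iota:=W/Z\geq q+3/\kappa$. We have $r_1=Z(2y^{-2}+q)$ and $r_2=Z((q+8)y^{-1}-6)$. Eliminating $y$ from the two hypotheses gives $\Pi\leq0$, where
$$\Pi=2U^2-(q+8)^2\big((2+q\kappa)\iota-q\big),\qquad U=6+(3+(q-1)\kappa)\iota.$$
We show that $\Pi>0$ for $q\geq8$.

On the curve $\iota=q+3/\kappa$,
$$U=q(q-1)\kappa+6q+3+\frac9\kappa,\qquad(2+q\kappa)\iota-q=q^2\kappa+4q+\frac6\kappa.$$
At $\kappa=1$ we get $U=q^2+5q+12$ and
$$\Pi=(q+2)^2(q^2-4q-24)>0.$$
For $\kappa\geq1$, the function $U$ increases along the curve, and
$$\frac{d\Pi}{d\kappa}\geq4(q^2+5q+12)(q^2-q-9)-q^2(q+8)^2=3q^4-72q^2-228q-432>0.$$
So $\Pi>0$ on the curve.

On and above the curve, $3U\geq3(q^2+5q+12)\geq(q+8)^2$. Also $2+q\kappa\leq\frac87(3+(q-1)\kappa)$. Hence
$$\frac{\partial\Pi}{\partial\iota}=4U(3+(q-1)\kappa)-(q+8)^2(2+q\kappa)>0,$$
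and $\Pi>0$ there as well. \qed

\end{document}
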